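\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vac}{{\bf 1}}
\newcommand{\V}{{\cal V}}
\newcommand{\FF}{\mathfrak F}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\pf}{\noindent{\bf Proof.\ }}
\newcommand{\qed}{\ \ \ $\Box$\medskip}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.}\ \ }

\begin{document}

\begin{center}
{\Large\bf Vertex algebras generated by\\[2pt] truncated vertex algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this paper we show that the existence of a vertex algebra with strong generators of weights between $0$ and $h$ is decided in weights below $2h$. We prove that a truncated vertex algebra $U=\bigoplus_{0\le\nu<N}U_\nu$, strongly generated in weights at most $N/2$, is exactly the part of weight less than $N$ of its universal enveloping vertex algebra. The same method gives a necessary and sufficient condition for a non-linear commutator formula to be realized in a vertex algebra, null fields being allowed. For finitely many fields of positive weight the condition is finite. For integral weights we find the optimal bounds, and we show that the problem becomes algorithmically unsolvable once the weight $-1$ is permitted.
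\end{abstract}

\section{Introduction}

A vertex algebra is usually specified by a small part of its structure, and one needs to know when such a part can be completed. M.~Primc proved that the products $u_nv$ with $n\ge0$ are enough: every vertex Lie algebra embeds in a universal enveloping vertex algebra [P, Theorems 5.3, 5.5 and Proposition 5.4]. He also asked which formulas $u_nv=F_n(u,v)$, $n\ge0$, can be imposed on a set of generators. He gave explicit necessary and sufficient conditions when the $F_n$ are linear in the generators and their derivatives, and the generators are quasi-primary for a conformal vector [P, Theorem 8.4].

A.~De Sole and V.~Kac [DK] allowed the $F_n$ to be normally ordered polynomials, and proved a PBW theorem when the Jacobi identities for the generators hold identically. In many $W$-algebras, however, these identities hold only modulo null fields [T]. In this degenerate case a universal vertex algebra still exists ([DK, Remark 6.13], [Lin, Section 3]), but it may collapse to zero. The Gr\"obner--Shirshov method of [KK] applies to individual presentations. We know of no earlier general finite test for collapse.

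In this paper we first prove an embedding theorem. An $N$-truncated vertex algebra is a space $U$, graded by weights in $[0,N)$, with all the products and all the Jacobi identities which stay within these weights. If $U$ is strongly generated in weights at most $N/2$, then it has a universal enveloping vertex algebra $\V(U)$, and
$$
\V(U)_{<N}=U
$$
(Theorem \ref{main}). For integral weights and $N=2$ this is the theorem on vertex algebroids of Gorbounov, Malikov and Schechtman [GMS], [LY]. The hypothesis on generators can be neither dropped nor weakened by one unit: for every integer $h\ge4$ we construct a $(2h-1)$-truncated vertex algebra, strongly generated in weights at most $h$, which embeds in no vertex algebra (Theorem \ref{sharp}).

In the second part we answer Primc's question for all formulas graded by non-negative weights. We assume no linearity, conformal vector, quasi-primarity or freeness. If the generators have weights at most $h$, their Jacobi identities reach the weight $3h-2$. We show that those of weight at least $2h$ have no further consequences below the weight $2h$, and we describe the universal vertex algebra explicitly (Theorem \ref{formula}). For positive weights it is non-zero if and only if the skew symmetry and the Jacobi identities of weight less than $2h$ hold modulo null fields. For positive integral weights and $h\ge2$ the Jacobi identities of weight at most $2h-2$ suffice, and this bound is optimal for every such $h$ (Theorem \ref{optimal}). With generators of weight $-1$ no algorithm can decide the question (Theorem \ref{undec}).

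Unlike the embedding theorem of [P] and the PBW theorem of [DK], our results use a grading by conformal weight. Free vertex algebras, and the construction of vertex algebras from prescribed correlation functions, are taken from M.~Roitman [R1], [R2]. Section 4 is an elementary form of the Cousin complex which underlies the theory of chiral algebras [BD]. The key technical point is in Section 3. There the relation between the four Jacobi identities of four fields is turned into a syzygy of powers of four linear forms, and this is excluded by a theorem of R.~Stanley [St].

\section{Free vertex algebras and formulas}

We work over $\C$. A vertex algebra means a vertex superalgebra in the sense of [P], with vacuum $\vac$ and derivation $D$, and $D^{(j)}=D^j/j!$. We write identities for even vectors. They are multilinear, and the general case is given by the usual sign rule. The Jacobi identity with indices $(k,m,n)$ for vectors $(u,v,w)$ is
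\begin{multline}\label{jac}
\sum_{i\ge0}\binom mi(u_{k+i}v)_{m+n-i}w\\
=\sum_{i\ge0}(-1)^i\binom ki\bigl(u_{m+k-i}v_{n+i}w-(-1)^kv_{n+k-i}u_{m+i}w\bigr).
\end{multline}
For $k=0$ this is the commutator formula. Gradings by weight satisfy $\wt\vac=0$ and $\wt u_nv=\wt u+\wt v-n-1$.

Fix $0<N\le\infty$ and a set $S$ of letters, each having a parity and a real weight $\Delta_a$ with
\begin{equation}\label{half}
0\le\Delta_a\le N/2 .
\end{equation}
We shall say that the mode $a_n$ is lowering if $\Delta_a-n-1<0$. Modes with $n<0$ are never lowering. A word is a product $W$ of modes of letters, and its content is the multiset of these letters. We call $W\vac$ a normal monomial if all indices in $W$ are negative.

Let $\FF$ be the module generated by $\vac$ over the free algebra of words, with the defining relations
\begin{equation}\label{free}
a_n\vac=0\quad(n\ge0),\qquad (z-w)^{\lfloor\Delta_a+\Delta_b\rfloor}[a(z),b(w)]=0,
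\end{equation}
where $a(z)=\sum a_nz^{-n-1}$. This is the free vertex algebra on $S$ with these bounds for locality [R1]. It is graded by weight, and by content: $\FF=\bigoplus_A\FF_A$. Let $P_A\subset\FF_A$ be spanned by the normal monomials of content $A$, averaged over all orderings of their modes. The space $P=\bigoplus P_A$ is $D$ invariant and maps isomorphically onto the free commutative vertex algebra on $S$.

For a finite multiset $A$ set $\Delta_A=\sum_{a\in A}\Delta_a$. We write $B\prec A$ if
$$
\Delta_B\le\Delta_A-1,\qquad\mbox{or}\qquad \Delta_B\le\Delta_A\ \mbox{ and }\ |B|<|A| .
$$
This is a well-founded partial order, and $B\prec A$ is equivalent to $B+C\prec A+C$. We set $\FF_{\prec A}=\sum_{B\prec A}\FF_B$, and use the subscripts $\prec A$ and $\preceq A$ in the same way for other families of subspaces.

By a formula we mean a family $F$ of linear combinations $F_k(a,b)$ of normal monomials, for $a,b\in S$ and $k\ge0$, with the weight and parity of $a_kb$. A normal monomial of content $B$ has weight at least $\Delta_B$, so $F_k(a,b)\in\FF_{\prec\{a,b\}}$. Set
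$$
r_k(a,b)=a_kb-F_k(a,b).
$$
Let $I_A\subset\FF_{\preceq A}$ be spanned by the vectors $WD^jr_k(a,b)$, where $W$ has content $A-\{a,b\}$. By (\ref{jac}) with $m=0$, a mode of a vector of $\FF_B$ acts on any given vector as a finite combination of words of content $B$. This and the skew symmetry give
\begin{equation}\label{ideal}
x_nI_A\subset I_{A+B},\qquad (I_A)_nx\subset I_{A+B}\qquad\mbox{for } x\in\FF_B .
\end{equation}
Hence $I=\sum I_A$ is an ideal. The quotient $\V(F)=\FF/I$ is the universal vertex algebra in which the letters satisfy $a_kb=F_k(a,b)$ for all $k\ge0$.

\begin{lem}\label{order}
(i) Let $W$ be a word of content $C$ and $W'$ a permutation of $W$. Then $Wx-W'x$ is a combination of vectors $W''x$, with $W''$ of content $\prec C$, plus an element of $\sum_BI_{B+C}$. Here $B$ runs over the contents of the components of $x\in\FF$.

(ii) For every $x\in\FF_A$ there is $x^\natural\in P_{\preceq A}$, of the same weight, with $x-x^\natural\in I_{\preceq A}$.
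\end{lem}
\pf For (i) apply the commutator formula to adjacent modes, write $a_ib=F_i(a,b)+r_i(a,b)$, and use (\ref{ideal}). For (ii) let $x=W\vac$. If $W$ has a non-negative index, move that mode to the right, where it kills $\vac$. Otherwise replace $W$ by its average. In both cases (i) and induction on $A$ finish the proof. \qed

We call any such $x^\natural$ a normal form of $x$. A normal form of a general vector is a sum of normal forms of its components. The proof is the usual Wick calculus, and it is effective since vectors of negative weight have the normal form $0$.

For $k,m,n\ge0$ the skew symmetry defects and the Jacobi defects are
\begin{align*}
s_k(a,b)&=F_k(a,b)+\sum_{j\ge0}(-1)^{k+j}D^{(j)}F_{k+j}(b,a),\\
J_{m,n}(a,b,c)&=a_mF_n(b,c)-b_nF_m(a,c)-\sum_{i\ge0}\binom miF_i(a,b)_{m+n-i}\,c .
\end{align*}
Their types are $\{a,b\}$ and $\{a,b,c\}$. Both expressions vanish if each $F_i(u,v)$ is replaced by $u_iv$. So a defect of type $T$ lies in $I_T\cap\FF_{\prec T}$. By (\ref{half}) all skew symmetry defects have weight less than $N$.

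\section{Jacobi identities of high weight}

In this section and the next we fix a multiset $A$, a graded space $U=\bigoplus_{0\le\nu<N}U_\nu$, and a linear map $\varphi:\FF_{\prec A}\to U$ preserving weight and parity. Thus $\varphi$ vanishes in weights outside $[0,N)$. We consider three conditions.

\smallskip
(A1) $\varphi(I_{\prec A})=0$.

(A2) If $x\in\FF_{\prec A}$ has a definite weight and $\varphi(x)=0$, then $\varphi(Dx)=0$. If moreover $a\in A$, $x\in\FF_{\prec A-a}$ and $a_n$ is not lowering, then $\varphi(a_nx)=0$.

(A3) $\varphi(Wx)=0$ if $x$ is a defect of type $T\subset A$ and weight less than $N$, and $W$ is a word of content $A-T$ in lowering modes.
\smallskip

For $T\subset A$ let $Z_T$ be the space of all $x\in\FF_{\prec T}$ such that $\varphi(Wx)=0$ for every word $W$ of content $A-T$. It is graded by weight. By (A1) it contains $I_{\prec T}$, and by (A2) and $[D,a_n]=-na_{n-1}$ it is $D$ invariant.

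The following lemma is a case of the strong Lefschetz property of monomial complete intersections [St]. We recall its proof.

\begin{lem}\label{lef}
Let $f_1,\dots,f_4\in\C[\lambda_1,\dots,\lambda_4]/(\sum\lambda_i)$ be homogeneous of degree $e$, with $\sum f_i=0$ and $f_i$ divisible by $\lambda_i^{M_i}$, $M_i\ge0$. If $M_i+M_j>e$ for $i\ne j$ and $\sum M_i\ge2e+3$, then all $f_i$ are zero.
\end{lem}
\pf Suppose that $f_1=\lambda_1^{M_1}g\ne0$. Since $\deg g<M_j$ for $j>1$, the image of $g$ in $\C[\lambda_2,\lambda_3,\lambda_4]/(\lambda_2^{M_2},\lambda_3^{M_3},\lambda_4^{M_4})$ is not zero. This algebra is a tensor product of irreducible $sl_2$-modules of dimensions $M_2,M_3,M_4$, with raising operator $\lambda_2+\lambda_3+\lambda_4=-\lambda_1$. The $sl_2$-weight of $g$ is $2(e-M_1)-\sum_{j>1}(M_j-1)\le-M_1$. So the image of $\lambda_1^{M_1}g$ is not zero, contrary to $\sum f_i=0$. \qed

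\begin{prop}\label{high}
If (A1), (A2) and (A3) hold, then every defect of type $T\subset A$ lies in $Z_T$, whatever its weight.
\end{prop}
\pf
\step1 {\it Let $x$ be a defect of type $T$ and $W$ a word of content $A-T$. Then $\varphi(Wx)$ does not depend on the order of the modes in $W$, and it is zero unless all of them are lowering.}

By Lemma \ref{order} a permutation changes $Wx$ by an element of $I_{\prec A}$ and by vectors $W''x$, with $W''$ of content $\prec A-T$. Since $x\in I_T$, these lie in $I_{\prec A}$ as well, and (A1) applies. If $W=a_nW'$ and $a_n$ is not lowering, then $W'x\in I_{A-a}\cap\FF_{\prec A-a}$. So $\varphi(W'x)=0$, and (A2) gives $\varphi(Wx)=0$.

With (A3) this proves the proposition for defects of weight less than $N$. It is also clear when $T=A$, since $\varphi$ kills the higher weights. So let $Q=\{a^1,a^2,a^3,a^4\}\subset A$, with weights $\Delta_1,\dots,\Delta_4$. By Step 1 it is enough to show that the vectors
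\begin{equation}\label{four}
a^l_p\,J_{m,n}(a^i,a^j,a^k),\qquad \{i,j,k,l\}=\{1,2,3,4\},\quad i<j<k,\quad p\ge0,
\end{equation}
lie in $Z_Q$. Only finitely many of them are non-zero.

\step2 {\it A relation between the vectors (\ref{four}).}

For $X\subset\{1,2,3,4\}$ set $\lambda_X=\sum_{i\in X}\lambda_i$ and $L_X=\FF[\lambda_1,\dots,\lambda_4]/(D+\lambda_X)$. For disjoint $X$ and $Y$ the $\lambda$-bracket
$$
[x,y]=\sum_{p\ge0}\frac{\lambda_X^p}{p!}\,x_py
$$
is a well defined map $L_X\times L_Y\to L_{X\cup Y}$. It is antisymmetric and satisfies the Jacobi identity of a Lie bracket, cf.\ [K]. Consider $a^i\in L_{\{i\}}$, and for $i<j<k$ set $F_{ij}=\sum_p\lambda_i^pF_p(a^i,a^j)/p!\in L_{\{i,j\}}$ and
$$
J_{ijk}=[a^i,F_{jk}]-[a^j,F_{ik}]+[a^k,F_{ij}]=\sum_{m,n}\frac{\lambda_i^m\lambda_j^n}{m!\,n!}\,J_{m,n}(a^i,a^j,a^k).
$$
Let $\omega_l=[a^l,J_{ijk}]$, the generating function of (\ref{four}). The Jacobi identity gives
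\begin{align*}
\omega_1-\omega_2+\omega_3-\omega_4={}&[[a^1,a^2],F_{34}]-[[a^1,a^3],F_{24}]+[[a^1,a^4],F_{23}]\\
&+[[a^3,a^4],F_{12}]-[[a^2,a^4],F_{13}]+[[a^2,a^3],F_{14}].
\end{align*}
Replacing each $[a^i,a^j]$ by $F_{ij}$ changes the coefficients by elements of $I_{\prec Q}\subset Z_Q$. After this replacement the six terms cancel in pairs. Hence
\begin{equation}\label{bianchi}
\omega_1-\omega_2+\omega_3-\omega_4=0\quad\mbox{in}\quad(\FF_{\prec Q}/Z_Q)[\lambda_1,\dots,\lambda_4]/(D+\textstyle\sum\lambda_i).
\end{equation}

\step3 {\it The vectors (\ref{four}) lie in $Z_Q$.}

Suppose not, and let $\rho$ be the least weight of a vector (\ref{four}) outside $Z_Q$. Substitute $\lambda_4=-D-\lambda_1-\lambda_2-\lambda_3$ in (\ref{bianchi}) and take the coefficients of weight $\rho$. By the choice of $\rho$ the terms with $D$ do not contribute. We get $f_1-f_2+f_3-f_4=0$, where $f_l$ is the part of $\omega_l$ with coefficients of weight $\rho$, read modulo $Z_Q$ and modulo $\sum\lambda_i$. The $f_l$ are homogeneous of degree
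$$
e=\Delta_1+\Delta_2+\Delta_3+\Delta_4-3-\rho .
$$
They are not all zero, since any three of the $\lambda_i$ are independent.

Consider a vector (\ref{four}) of weight $\rho$ outside $Z_Q$. By Step 1 the mode $a^l_p$ is lowering, and the weight $\rho+p+1-\Delta_l$ of the defect is at least $N$. Hence $f_l$ is divisible by $\lambda_l^{M_l}$, where $M_l$ is the least integer with
\begin{equation}\label{Ml}
M_l>\Delta_l-1\qquad\mbox{and}\qquad M_l\ge\Delta_l-1+(N-\rho).
\end{equation}
By (\ref{half}) any two weights add up to at most $N$. So for $i\ne j$ we have
$$
e+1\le\Delta_i+\Delta_j-2+(N-\rho)<M_i+M_j ,
$$
where we use the first inequality of (\ref{Ml}) if $\rho\ge N$ and the second if $\rho<N$. Thus $M_i+M_j\ge e+2$ and $\sum M_i\ge2e+4$. Lemma \ref{lef}, applied to each coordinate of the vector coefficients, shows that all $f_l$ vanish. This is a contradiction. \qed

For scalar values and integral weights one more unit can be gained.

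\begin{prop}\label{scalar}
Let $h\ge2$ be an integer, $N=2h$ and $U=U_0=\C$, and let all $\Delta_a$ be positive integers. Then Proposition \ref{high} remains true if (A3) is not assumed for the Jacobi defects of weight $2h-1$.
\end{prop}
\pf Suppose that some $J_{m,n}(a^1,a^2,a^3)$ is not in $Z_T$. Its weight is at least $2h-1$, so $A\ne T$. Take any $a^4\in A-T$ and repeat Step 3 with $2h-1$ in place of $N$ in (\ref{Ml}). For $\{i,j,k,l\}=\{1,2,3,4\}$ we now have
$$
M_i+M_j-e=(2h-\Delta_k-\Delta_l)+1+|2h-2-\rho| .
$$
Lemma \ref{lef} applies unless all four weights are $h$ and $\rho=2h-2$. So this case occurs for every choice of $a^4$, with $M_i=h$ and $e=2h-1$. Moreover, $f_4$ is not divisible by $\lambda_4^{h+1}$, for otherwise the lemma would apply with $M_4=h+1$. Hence $\varphi(Wx)\ne0$ for some defect $x=J_{m,n}(a^1,a^2,a^3)$ of weight exactly $2h-1$ and some word $W$. Each mode of $W$ is lowering and can be moved next to $x$. Since $\rho=2h-2$ for every $a^4$, each mode lowers the weight by exactly $1$. As $Wx$ has weight $0$, we have $|A|=t=2h+2\ge6$.

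Write $A=\{a^1,\dots,a^t\}$ and $a_\lambda=\sum_{p\ge0}\lambda^pa_p/p!$, and let $\Psi(y)=\varphi(a^5_{\lambda_5}\cdots a^t_{\lambda_t}y)$ for $y\in\FF_{\prec Q}$. Then $\Psi(Z_Q)=0$. By (A2) we have $\varphi D=0$, so $\Psi(Dy)=(\lambda_5+\dots+\lambda_t)\Psi(y)$. Now (\ref{bianchi}) gives $\sum(-1)^l\Psi(\omega_l)=0$ in $\C[\lambda_1,\dots,\lambda_t]/(\sum\lambda_i)$. Each $\Psi(\omega_l)$ is homogeneous of degree $t(h-1)+1=(t-3)h+h-1$. By Step 1 it equals $g_l\lambda_l^h\lambda_5^h\cdots\lambda_t^h$ for some $g_l$, necessarily of degree $h-1$. So $\sum_{l\le4}(-1)^lg_l\lambda_l^h=0$. Since $t>4$, the forms $\lambda_1,\dots,\lambda_4$ are independent, and this forces all $g_l$ to vanish. But $\varphi(Wx)\ne0$ means that $\Psi(\omega_4)\ne0$. \qed

\section{Correlation functions}

\begin{prop}\label{extend}
Assume (A1), assume that each $Z_T$ is $D$ invariant, and that every defect of type $T\subset A$ lies in $Z_T$. Then, given any linear map $P_A\to U$ preserving weight and parity, $\varphi$ has a unique extension to $\FF_{\preceq A}$ which agrees with this map on $P_A$ and kills $I_A$.
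\end{prop}
\pf Uniqueness follows from Lemma \ref{order}. Let $A=\{a^1,\dots,a^t\}$. If $t\le1$, then $\FF_A=P_A$ and $I_A=0$, so let $t\ge2$. We fix a weight $\nu\in\Delta_A+\Z$ and consider only components in $U_\nu$. Write $z_{ij}=z_i-z_j$.

We use the standard properties of correlation functions ([FHL], [R2, Section 2.2]). If the total content of $v^1,\dots,v^r$ is $\prec A$, the series $\varphi(Y(v^1,z_1)\cdots Y(v^r,z_r)\vac)$ is the expansion in $|z_1|>\dots>|z_r|$ of a rational function $\langle v^1(z_1)\cdots v^r(z_r)\rangle$. This function has poles only on the diagonals and does not depend on the order of the factors. Its polar part along $z_1=z_2$ is
\begin{equation}\label{ope}
\sum_{k\ge0}z_{12}^{-k-1}\langle(v^1_kv^2)(z_2)\,v^3(z_3)\cdots v^r(z_r)\rangle .
\end{equation}
Below, dots stand for the remaining letters $a^l(z_l)$. If $x$ is a defect of type $T\subset A$, our assumptions give $\langle x(z)\cdots\rangle=0$. Set
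$$
\Pi_{ij}=\sum_{k\ge0}z_{ij}^{-k-1}\langle F_k(a^i,a^j)(z_j)\cdots\rangle .
$$
By Taylor's formula the polar part of $\Pi_{ij}-\Pi_{ji}$ along $z_i=z_j$ is $\sum_k z_{ij}^{-k-1}\langle s_k(a^i,a^j)(z_j)\cdots\rangle=0$. We look for a rational function $f(z_1,\dots,z_t)$, with poles only on the diagonals, such that $f-\Pi_{ij}$ is regular along $z_i=z_j$ for all $i\ne j$.

\step1 {\it This problem can be solved simultaneously for all diagonals containing a given intersection of codimension two.}

For $z_1=z_2$, $z_3=z_4$ take
$$
\Pi_{12}+\Pi_{34}-\sum_{k,l\ge0}z_{12}^{-k-1}z_{34}^{-l-1}\langle F_k(a^1,a^2)(z_2)\,F_l(a^3,a^4)(z_4)\cdots\rangle .
$$
By (\ref{ope}) and (A1) the double sum is the polar part of $\Pi_{12}$ along $z_3=z_4$, and also the polar part of $\Pi_{34}$ along $z_1=z_2$. So this function is a solution.

For $z_1=z_2=z_3$ take $g=\Pi_{12}+\Pi_{13}+\Pi_{23}-\Theta$, where
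$$
\Theta=\sum_{m,n\ge0}z_{13}^{-m-1}z_{23}^{-n-1}\langle(a^1_mF_n(a^2,a^3))(z_3)\cdots\rangle
$$
is the polar part of $\Pi_{23}$ along $z_1=z_3$. The functions $\Pi_{13}$, $\Pi_{23}$ and $\Theta$ are regular along $z_1=z_2$. The functions $\Pi_{12}$ and $\Pi_{23}-\Theta$ are regular along $z_1=z_3$. Finally, use (\ref{ope}) and the expansion $z_{12}^{-i-1}=\sum_m\binom miz_{13}^{-m-1}z_{23}^{m-i}$. They show that the polar part of $g-\Pi_{23}$ along $z_2=z_3$ is
$$
-\sum_{m,n\ge0}z_{13}^{-m-1}z_{23}^{-n-1}\langle J_{m,n}(a^1,a^2,a^3)(z_3)\cdots\rangle=0 .
$$

\step2 {\it There is a global solution.}

All $\Pi_{ij}$ take values in a finite-dimensional subspace $U'$. Let $\Omega\subset\C^t$ be the complement of those intersections of diagonals which have codimension at least three. By Step 1 the problem has a solution in a Zariski neighbourhood of each point of $\Omega$, and two local solutions differ by a regular function. So the obstruction lies in $H^1(\Omega,{\cal O})\otimes U'$. This group vanishes, since $\C^t\setminus\Omega$ has codimension at least three in a smooth affine variety [H, Section 3].

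\step3 {\it The extension of $\varphi$.}

All $\Pi_{ij}$ are homogeneous of degree $\nu-\Delta_A$, so we may take $f$ homogeneous of this degree. It is then unique up to a polynomial. Expand $f$ in each of the $t!$ domains $|z_{\pi(1)}|>\dots>|z_{\pi(t)}|$ and average the expansions. For a polynomial this returns the polynomial. So there is exactly one solution for which the averaged coefficient of each $z_1^{m_1}\cdots z_t^{m_t}$, $m_i\ge0$, is the prescribed value on the average of $a^1_{-m_1-1}\cdots a^t_{-m_t-1}\vac$. By uniqueness this $f$ is invariant under permutations of equal letters.

The pole of $f$ along $z_i=z_j$ has order at most $\lfloor\Delta_{a^i}+\Delta_{a^j}\rfloor$, and no expansion contains a negative power of its last variable. Hence the expansions of $f$ respect the relations (\ref{free}). They define $\varphi$ on $\FF_A$, with $\langle a^1(z_1)\cdots a^t(z_t)\rangle=f$. Comparing (\ref{ope}) with $\Pi_{ij}$ we get $\langle r_k(a^i,a^j)(z_j)\cdots\rangle=0$, that is, $\varphi(I_A)=0$. \qed

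\section{Enveloping vertex algebras of truncated vertex algebras}

We define an $N$-truncated vertex algebra as a graded superspace $U=\bigoplus_{0\le\nu<N}U_\nu$ with an even vector $\vac\in U_0$ and bilinear products $u_nv$, $n\in\Z$, additive in parity. The product $u_nv$ has weight $\wt u+\wt v-n-1$. It is defined whenever this number is less than $N$, and it is zero when the number is negative. We require
$$
\vac_nu=\delta_{n,-1}u,\qquad u_{-1}\vac=u,\qquad u_n\vac=0\quad(n\ge0),
$$
and the Jacobi identity (\ref{jac}) whenever it is admissible. By this we mean that $u_kv$, $u_mw$, $v_nw$ and the identity itself have weights less than $N$, so that all its terms are defined.

The part $V_{<N}$ of a vertex algebra graded by non-negative weights is an example. A homomorphism from $U$ to a vertex algebra, graded or not, is an even linear map preserving $\vac$ and all the products which are defined. We shall say that a set $S$ of homogeneous vectors strongly generates $U$ if the normal monomials in $S$ span $U$.

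\begin{thm}\label{main}
Let $U$ be an $N$-truncated vertex algebra, strongly generated by a set $S$ of vectors of weight at most $N/2$. Then there is a vertex algebra $\V(U)$, graded by non-negative weights and strongly generated by $S$, such that $\V(U)_{<N}=U$ as truncated vertex algebras. Every homomorphism from $U$ to a vertex algebra $V$ extends uniquely to a homomorphism $\V(U)\to V$.
\end{thm}
\pf For $a,b\in S$ and $k\ge0$ the product $a_kb$ is defined in $U$. Writing it in terms of normal monomials we get a formula $F$. By induction on $A$ we shall construct $\varphi:\FF\to U$ with $\varphi(I_A)=0$, whose values on $P_{<N}$ are given by evaluating the monomials in $U$. We shall show at the same time that
\begin{equation}\label{mult}
\varphi(x_ny)=\varphi(x)_n\varphi(y)\quad\mbox{if $x$, $y$ and $x_ny$ have weights less than $N$,}
\end{equation}
for $x\in\FF_B$, $y\in\FF_C$ and $B+C=A$.

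\step1 {\it $\varphi$ extends to $\FF_A$.}

By induction we have (A1), and (\ref{mult}) for total contents $\prec A$. This gives (A2), since $Dx=x_{-2}\vac$. It also gives $\varphi(F_k(a,b))=a_kb$ for $\{a,b\}\subset A$. The admissible identity $(k,-1,0)$ for $(b,a,\vac)$ shows that $\varphi(s_k(a,b))=0$. If $J_{m,n}(a,b,c)$ has weight less than $N$, the identity $(0,m,n)$ for $(a,b,c)$ is admissible by (\ref{half}), and it shows that $\varphi$ kills this defect. Lowering modes keep the weight below $N$, so (\ref{mult}) gives (A3). Now Propositions \ref{high} and \ref{extend} apply.

It remains to prove (\ref{mult}) for $B+C=A$. Both sides vanish if $x\in I_B$ or $y\in I_C$. By Lemma \ref{order} and the induction hypothesis we may therefore always assume that $x$ and $y$ are normal monomials.

\step2 {\it (\ref{mult}) holds if $x=a$ is a letter.}

Consider a normal monomial of content $A$ and weight less than $N$. Transposing two adjacent modes $a_m$, $b_n$ changes it by a vector $W\sum_i\binom mi(a_ib)_{m+n-i}\,y'$. This holds both in $\FF$ and in $U$, since the identity used is admissible. Modulo $I_A$ we may replace $a_ib$ by $F_i(a,b)$. The contents then become $\prec A$, so $\varphi$ sends this vector to the corresponding vector in $U$. Hence the difference between $\varphi$ of a normal monomial and its value in $U$ does not depend on the order of the modes. Its average is zero, so it is zero. This proves the claim for $n<0$.

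Let $n\ge0$. The case $y=\vac$ is clear. For $y=b_ly'$ with $l<0$ we have
$$
a_ny=b_l(a_ny')+\sum_{i\ge0}\binom ni(a_ib)_{n+l-i}\,y' ,
$$
and the same identity is admissible in $U$. The first term is handled by the case just proved and by induction. The others are handled by replacing $a_ib$ with $F_i(a,b)$.

\step3 {\it (\ref{mult}) holds for all $x$.}

We use induction on $|B|$, and for fixed $B$ on the weight of $x$. There are no normal monomials of negative weight, and the case $x=\vac$ is clear. Let $x=a_kx'$ with $k<0$, and let $m=\lceil\Delta_a\rceil-1$. Then $a_m$ does not raise weights and $a_{m+k}$ does not lower them. So $\wt a_my\le\wt y$ and $\wt x'_{n-m}y\le\wt x_ny$, and the identity $(k,m,n-m)$ for $(a,x',y)$ is admissible. It expresses $x_ny$ through vectors of the forms
$$
(a_{k+i}x')_{n-i}y\quad(i\ge1),\qquad a_p(x'_qy),\qquad x'_q(a_py).
$$
The vector $a_{k+i}x'$ has smaller weight than $x$, and $x'$ has fewer letters. By Step 2 and induction, $\varphi$ sends each of these vectors to the same expression in $a$, $\varphi(x')$ and $\varphi(y)$. The same identity in $U$ now gives (\ref{mult}).

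\step4 {\it The construction of $\V(U)$.}

The algebra $\V(F)$ is spanned by normal monomials, and $\varphi$ induces a surjection $\V(F)_{<N}\to U$ which preserves products. Let $K$ be its kernel. The ideal $\langle K\rangle$ of $\V(F)$ is spanned by the vectors $D^jWx$ with $x\in K$. By Lemma \ref{order} and induction on the content of $W$, we may assume that the lowering modes in $W$ act first. If the result has weight less than $N$, then so do all intermediate vectors, and the result lies in $K$ by (\ref{mult}). Hence $\V(U)=\V(F)/\langle K\rangle$ satisfies $\V(U)_{<N}=U$.

If $\psi:U\to V$ is a homomorphism, the vectors $\psi(a)$, $a\in S$, satisfy the formula $F$. So we get a homomorphism $\V(F)\to V$, which equals $\psi\varphi$ on normal monomials of weight less than $N$. It kills $K$ and gives the required extension, which is unique because $S$ generates $\V(U)$. \qed

\begin{thm}\label{sharp}
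For every integer $h\ge4$ there is a finite-dimensional $(2h-1)$-truncated vertex algebra, with integral weights and strongly generated in weights at most $h$, which has no injective homomorphism to a vertex algebra.
\end{thm}
\pf
\step1 {\it The construction.}

The antisymmetric polynomial $(\lambda+\mu)^{2h-3}(\lambda-\mu)$ has no term $\lambda^{h-1}\mu^{h-1}$. So there is a homogeneous polynomial $G$ of degree $h-2$ with
\begin{equation}\label{G}
(\lambda+\mu)^{2h-3}(\lambda-\mu)=\lambda^hG(\lambda,\mu)-\mu^hG(\mu,\lambda).
\end{equation}
Let $\Phi$ be a variable of weight $1$. Let $E'$ be the free $\C[\Phi,D]$-module on ten even generators $a,b,p,q,a',b',p',q',x,y$ of weight $h$. Set $E=\C[\Phi]\oplus E'$, with $D=0$ on $\C[\Phi]$. We write $[u_\lambda v]=\sum_{n\ge0}\lambda^nu_nv/n!$ and define
\begin{gather*}
[a_\lambda b]=\Phi^{h-2}(2\lambda+D)x,\qquad [a_\lambda y]=\Phi\,G(D,\lambda)q,\qquad [b_\lambda y]=\Phi\,G(D,\lambda)p,\\
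[a_\lambda p]=[b_\lambda q]=\Phi^{h-1}\lambda^h,\qquad [x_\lambda y]=\Phi^2\lambda^{2h-3}.
\end{gather*}
We impose the same formulas with $a,b,p,q,x,y$ replaced by $a',b',p',q',y,x$. The brackets in the opposite order are given by skew symmetry, which is consistent for $x,y$ since $2h-3$ is odd. All other brackets of generators are zero and $\C[\Phi]$ is central. We extend the bracket $\C[\Phi]$-bilinearly, with $[Du_\lambda v]=-\lambda[u_\lambda v]$ and $[u_\lambda Dv]=(\lambda+D)[u_\lambda v]$. These products respect the weights.

By (\ref{G}) the Jacobi identity for the $\lambda$-bracket holds for the triples $\{a,b,y\}$ and $\{a',b',x\}$. The only other triples of generators with a non-zero double bracket consist of three of $a,b,a',b'$. Their double brackets lie in $\Phi^{h-1}E'$, that is, in weights at least $2h-1$. So the commutator formula with non-negative indices holds in $E$ in all weights less than $2h-1$.

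Let $U=E_{<2h-1}$ and $\vac=\Phi^0$. Set $(\Phi^i)_nu=\delta_{n,-1}\Phi^iu$ and $u_{-j-1}\Phi^i=\Phi^iD^{(j)}u$ for $j\ge0$. A product $u_nv$ of two vectors of $E'$ has weight less than $2h-1$ only for $n\ge1$, so all the required products are now defined. Clearly $\Phi$ and the ten generators strongly generate $U$.

An admissible identity for three vectors of $E'$ has $k,m,n\ge1$. It is then a combination of commutator formulas with non-negative indices and of the same weight [P, Lemma 6.1], so it holds. If one of the three vectors lies in $\C[\Phi]$, we may take it to be $\vac$. The identity then involves only $D$ and single brackets. It holds because it holds in the enveloping vertex algebra of the two-step nilpotent vertex Lie algebra $E'\oplus E$, in which the bracket of $E'$ takes values in the central summand $E$. So $U$ is a $(2h-1)$-truncated vertex algebra.

\step2 {\it Every homomorphism to a vertex algebra kills $\Phi^{2h-2}\ne0$.}

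We use the argument of Dong's lemma. Suppose that in a vertex algebra $u_jv=0$ for $j\ge2$, and $u_jw=v_jw=0$ for $j\ge m$. Then (\ref{jac}) with $k=1$ gives $(u_1v)_jw=0$ for $j\ge2m$. Apply this to the images of $a,b,a',b'$, and set $X=a_1b$ and $X'=a'_1b'$. With $m=1$ we get $X_ja'=X_jb'=0$ for $j\ge2$, and by skew symmetry $a'_jX=b'_jX=0$ for $j\ge2$. With $m=2$ we get $X'_jX=0$ for $j\ge4$. But $2h-3\ge4$, and in $U$ we have
$$
X'_{2h-3}X=4\Phi^{2h-4}y_{2h-3}x=4\,(2h-3)!\;\Phi^{2h-2}.\ \ \ \Box
$$

\begin{rem}\rm
Roitman [R2] embedded any commutative algebra with a non-degenerate invariant form in the weight two space of a vertex algebra. He suggested that the same methods would embed an arbitrary ``initial segment'' of a vertex algebra, without listing its axioms. If these are taken to be the admissible identities, Theorem \ref{sharp} shows that some further hypothesis is needed.
\end{rem}

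\section{Vertex algebras generated by non-linear formulas}

Let $F$ be a formula on a set $S$ satisfying (\ref{half}). For each mode $a_n$ choose a normal form of $a_np$ for every $p$ in a basis of $P$ consisting of averaged monomials. This defines a linear operator $a_n^\natural$ on $P$. Choose also a normal form $(Wx)^\natural$ for every defect $x$ of weight less than $N$ and every word $W$ in lowering modes, including the empty word. Let $K\subset P_{<N}$ be spanned by all vectors of weight less than $N$ which are obtained from these $(Wx)^\natural$ by applying $D$ and the operators $a_n^\natural$ with $a_n$ not lowering.

\begin{thm}\label{formula}
For any such choices the natural map $P_{<N}/K\to\V(F)_{<N}$ is an isomorphism. In particular, the span of $S$ embeds in $\V(F)$ if and only if it meets $K$ trivially.
\end{thm}
\pf The map is well defined since $K\subset I$, and it is surjective by Lemma \ref{order}. Set $U=P_{<N}/K$. By induction on $A$ we construct $\varphi:\FF\to U$ which kills each $I_A$ and is the quotient map on $P_{<N}$.

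At the stage $A$ we have (A1). So for $y\in\FF_{\prec A}$ of weight less than $N$, the value $\varphi(y)$ is the class of any normal form of $y$. This gives (A3). Condition (A2) is trivial in weights at least $N$. If $x$ has smaller weight and $\varphi(x)=0$, then $x^\natural\in K$. Under the hypotheses of (A2) the vectors $Dx$ and $a_nx$ are congruent to $Dx^\natural$ and $a_n^\natural x^\natural$ modulo $I_{\prec A}$, and these lie in $K$ or have weight at least $N$. Thus (A2) holds, and Propositions \ref{high} and \ref{extend} complete the inductive step. Since $\varphi(I)=0$, we get $I\cap P_{<N}\subset K$. \qed

If the $F_k(a,b)$ are linear in the letters and their derivatives, the embedding of $S$ is the $(J+ss)$-injectivity of [P, Section 7]. The value $N=\infty$ is allowed, so the weights need not be bounded.

Now let all weights be positive and at most $h$. Then $P_0=\C\vac$. We shall say that a defect $x$ is null if the scalar $(Wx)^\natural$ is zero for every word $W$ in lowering modes with $\wt Wx=0$.

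\begin{coro}\label{null}
$\V(F)\ne0$ if and only if all defects of weight less than $2h$ are null. If $S$ is finite, this condition, the embedding of $S$, and the dimension of any given weight space of $\V(F)$ are determined by finite computations in linear algebra.
\end{coro}
\pf Take $N=2h$. A vector of weight $0$ in $K$ can only be reached from a vector $(Wx)^\natural$ of weight $0$, so $K_0=0$ is equivalent to the stated condition. If $S$ is finite and $2h\le N<\infty$, then $P_{<N}$ is finite-dimensional. Moreover, only finitely many of the vectors $Wx$ have non-negative weight. So $K$ can be computed. \qed

The scalars $(Wx)^\natural$ can be chosen to be polynomials in the coefficients of $F$. They are then explicit equations for the set of all formulas on $S$ which are realized in a non-zero vertex algebra.

\begin{thm}\label{optimal}
Let the weights be positive integers at most $h$, where $h\ge2$ is an integer. Then $\V(F)\ne0$ if and only if the skew symmetry defects, and the Jacobi defects of weight at most $2h-2$, are null. For no $h\ge2$ can $2h-2$ be replaced by a smaller integer.
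\end{thm}
\pf The condition is necessary by Corollary \ref{null}. For the converse repeat the proof of Theorem \ref{formula} with $U=U_0=\C$, with $\varphi$ equal on $P$ to the projection onto $P_0$, and with Proposition \ref{scalar} in place of Proposition \ref{high}. Here (A2) holds because a vector of weight at most $0$ killed by $\varphi$ has the normal form $0$. We get $\varphi(I)=0$ and $\varphi(\vac)=1$. The last statement is shown by Example 1. \qed

Each of the conditions in Theorem \ref{optimal} involves a correlation of at most $2h+1$ generating fields.

\medskip
{\bf Example 1.}\ \ Take even letters $j,a,b$ of weights $1,h,h$. Set
$$
F_1(j,j)=\vac,\qquad F_0(a,b)=-F_0(b,a)=j_{-1}^{2h-1}\vac,
$$
and let all other $F_k$ be zero. The skew symmetry defects vanish. In the usual Wick calculus only Jacobi defects of type $\{j,a,b\}$ survive. They are combinations of the products $j_mv$ and $v_mj$, $m\ge0$, where $v=j_{-1}^{2h-1}\vac$, computed in the Heisenberg vertex algebra. These vanish for $m\ge2$, so all defects of weight less than $2h-2$ reduce to zero. But $J_{1,0}(j,a,b)$ reduces to $(2h-1)j_{-1}^{2h-2}\vac$, and applying $j_1^{2h-2}$ shows that $\V(F)=0$.

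\medskip
{\bf Example 2.}\ \ For $h=1$ the defects of weight $2h-1$ in Corollary \ref{null} are needed. Take even letters $e_1,\dots,e_5$ of weight $1$, with $F_1(e_i,e_j)=\delta_{ij}\vac$ and $F_0(e_i,e_j)=\sum_k\theta_{ijk}e_k$. Here $\theta$ is the alternating tensor with $\theta_{125}=\theta_{345}=1$ and no other independent non-zero entries. The skew symmetry defects and the Jacobi defects of weight $0$ reduce to zero. But $J_{0,0}(e_1,e_2,e_3)$ reduces to $-e_4$, so $\V(F)=0$.

\section{Negative weights}

Formulas make sense for letters of arbitrary weights, if we require $F_k(a,b)=0$ for large $k$. The universal algebra $\V(F)$ is defined as before, using a free vertex algebra with suitable bounds for locality.

\begin{thm}\label{undec}
There is no algorithm which decides whether $\V(F)\ne0$ for a formula $F$ with rational coefficients on finitely many even letters of integral weights $\ge-1$.
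\end{thm}
\pf By a theorem of Bokut [Bo] there is a finitely presented Lie algebra $\mathfrak g$ over $\mathbb Q$ with unsolvable word problem. Let $e_1,\dots,e_r$ be its generators. For a Lie polynomial $w$ we construct a formula with $\V(F)\ne0$ if and only if $w\ne0$ in $\mathfrak g$.

Take a letter $x$ of weight $-1$, all of whose $F_k$ are zero, and write $\xi=x_{-1}$. For each symbol $u\in\{e_1,\dots,e_r,t,t'\}$ take letters $u^{(0)}=u$, $u^{(1)}$, $u^{(2)}$ of weights $1,0,-1$. Define combinations of words with negative indices by
$$
u[0]=u^{(1)}_{-1}-\xi u_{-1},\qquad u[1]=u^{(2)}_{-1}-2\xi u^{(1)}_{-1}+\xi^2u_{-1},\qquad u[p]=0\quad(p\ge2),
$$
and set
$$
F_n(u^{(i)},v^{(j)})=\sum_{l=0}^i\binom il\xi^{i+j-l}\,u[n+l]\,v .
$$
We can also impose any homogeneous relation $R=0$ among normal monomials. For this we add letters $c,c'$ of weights $1$ and $\wt R$, with $F_0(c,c')=R$ and all other $F_k$ involving them zero; the skew symmetry then forces $R=0$. In this way we impose
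$$
Dx=\vac,\qquad u^{(j)}=\xi^ju,\qquad t'[1]\;w(e_1[0],\dots,e_r[0])\,t=\vac ,
$$
and the defining relations of $\mathfrak g$, written as combinations of the vectors $e_{i_1}[0]\cdots e_{i_{m-1}}[0]\,e_{i_m}$.

If $x$ is central and $Dx=\vac$, then $Y(x,z)=\xi+z$, so $(\xi u)_n=\xi u_n+u_{n+1}$. Hence in $\V(F)$ we have $u[0]=u_0$ and $u[1]=u_1$. Since $(u_0v)_0=[u_0,v_0]$, the operators $(e_i)_0$ form a representation of $\mathfrak g$. If $w=0$ in $\mathfrak g$, the last displayed relation gives $\vac=0$.

Suppose that $w\ne0$. Let $\mathfrak h$ be the semidirect product of $\mathfrak g\otimes\C$ with its enveloping algebra, viewed as a left module, and let $t$ be the element $1$ of this module. By the PBW theorem $w\cdot t\ne0$, so there is $t'\in\mathfrak h^*$ with $t'(w\cdot t)=1$. Consider the affine vertex algebra of $\mathfrak h\ltimes\mathfrak h^*$ with its canonical invariant form. Tensor it with the commutative vertex algebra $\C[x]$, where $Dx=\vac$. With $u^{(j)}=\xi^ju$ and all $c=c'=0$, the formula holds in this non-zero vertex algebra. \qed

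\end{document}
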